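\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hs}{\widetilde{H}^s}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Nonlocal equations in polyhedral domains]
{Boundary Expansions for Nonlocal Elliptic Equations in Polyhedral Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the Dirichlet problem for the fractional Laplacian in a polyhedron of any dimension have complete asymptotic expansions at the faces of all dimensions at once. The same holds for every strongly elliptic system with a smooth homogeneous symbol of positive order. It also holds in curved polyhedra whose exponents do not vary along the faces, and in particular in all curvilinear polygons if the symbol is even. The main step is a bound for the essential spectrum of the dilations acting on the local solutions in an arbitrary cone.
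\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Fix $s>0$ and a bounded open set $\Omega\subset\R^n$. We study the Dirichlet problem
\begin{align}
\label{eq-Main} Au&=f\quad\text{in }\Omega,\\
\label{eq-MainCond} u&=0\quad\text{in }\R^n\setminus\Omega,
\end{align}
with $f\in C^\infty(\R^n)$. Here $A$ is a Fourier multiplier. Its symbol $a(\xi)$ is an $N\times N$ matrix, is smooth for $\xi\neq0$, and satisfies
\begin{equation}\label{eq-Symbol}
a(\lambda\xi)=\lambda^{2s}a(\xi)\quad(\lambda>0),\qquad
\re\langle a(\xi)\zeta,\zeta\rangle\geq c|\xi|^{2s}|\zeta|^2\quad(\zeta\in\mathbb C^N)
\end{equation}
for some $c>0$. Condition \eqref{eq-MainCond} means that $u$ belongs to $\Hs(\Omega)$, the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. The Lax--Milgram theorem gives a unique solution. The basic example is $A=(-\Delta)^s$. Other examples come from strictly stable processes with smooth L\'evy density and from the hypersingular equations for flat cracks in elasticity.

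At smooth boundary points, the behavior of $u$ is well understood through the work of Vishik and Eskin \cite{Eskin}, Ros-Oton and Serra \cite{RosOtonSerra}, and Grubb \cite{Grubb}. For instance, if $A=(-\Delta)^s$ and $\Omega$ is smooth, then $u/\operatorname{dist}(\cdot,\partial\Omega)^s$ is smooth up to the boundary. For differential operators, the behavior at corners is described by the theory of Kondrat'ev \cite{Kondratev} and its extensions to edges and polyhedra \cite{Dauge}, \cite{Mazzeo}, \cite{MazyaRossmann}.

Much less is known at corners for nonlocal operators. Von Petersdorff and Stephan \cite{PetersdorffStephan} obtained edge and corner singularities for boundary integral equations of the Laplacian in $\R^3$. For $(-\Delta)^s$ with $0<s<1$, Ba\~nuelos and Bogdan \cite{BanuelosBogdan} found the positive homogeneous solution in a cone, and De Luca, Felli and Vita \cite{DeLucaFelliVita} studied the leading term of a solution at a conical point. Gimperlein, Stephan and \v Sto\v cek \cite{GSS} analyzed the singularities at the sides and vertices of a polygon by the Mellin transform. Detailed expansions at edges and vertices, from joint work with Louca and Mazzeo, are announced in \cite{Gimperlein}. Faustmann, Marcati, Melenk and Schwab \cite{FMMS2}, \cite{FMMS3} proved weighted analytic estimates in polygons and in three-dimensional polyhedra. These bound the derivatives of $u$ but give no expansion. Much of this work relies on a local equation in one more variable \cite{CaffarelliSilvestre}, which a general operator $A$ does not have. For general symbols, Vasil'ev \cite{Vasilev} studied equations in convex cones under the assumption that the symbol has a special factorization.

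In this paper, we obtain the complete expansion for every operator satisfying \eqref{eq-Symbol} and every polyhedron, in any dimension. To our knowledge, this was open for the fractional Laplacian when $n\geq3$, and for general symbols already in a polygon.

We write $\N=\{0,1,2,\dots\}$, $B_r=B(0,r)$, $u_\lambda(x)=u(\lambda x)$ and $E=x\cdot\nabla$. A \emph{cone} is a nonempty open set $W\subset\R^n$ with $\lambda W=W$ for all $\lambda>0$. We first define the terms of the expansions.

\begin{definition}\label{def-Power}
A \emph{power function} of degree $\gamma\in\mathbb C$ is a function $V\in L^2_{\rm loc}(\R^n)$ with $(E-\gamma)^jV=0$ for some $j\geq1$. In polar coordinates,
\begin{equation*}
V=r^\gamma\sum_{l<j}V_l(\theta)(\log r)^l.
\end{equation*}
It is a \emph{power solution} in a cone $W$ if there is an $\eta\in C_c^\infty(\R^n)$, equal to $1$ near $0$, such that $\eta V\in\Hs(W)$ and $A(\eta V)=g$ in $W\cap B_r$ for some $r>0$ and $g\in C^\infty(\R^n)$. We denote by $\Lambda(W)$ the set of degrees of nonzero power solutions, and by $\mathcal V_b(W)$ the span of the power solutions with $\re\gamma\leq b$.
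\end{definition}

The function $g$ is needed even when $f=0$, since it carries the effect of the values of the solution far from the vertex. Our first result requires no regularity of the cone.

\begin{theorem}\label{thm-Cone}
Let $W$ be a cone and $b>0$. Then $\mathcal V_b(W)$ has finite dimension. If $u\in\Hs(W)$ satisfies $Au=f$ in $W$ near $0$, with $f\in C^\infty(\R^n)$, then there is a $v\in\mathcal V_b(W)$ such that
\begin{equation*}
\|u-v\|_{L^2(B_r)}=O(r^{b+\frac n2})\quad\text{as }r\to0.
\end{equation*}
\end{theorem}

We call $\Omega$ a \emph{polyhedron} if it is a union of relatively open simplices of a triangulation of a cube that contains $\overline\Omega$ in its interior. It need not be convex or Lipschitz. Consider a flag of closed simplices of the triangulation,
\begin{equation*}
\sigma_0\subset\sigma_1\subset\dots\subset\sigma_n\subset\overline\Omega,\qquad\dim\sigma_k=k.
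\end{equation*}
Let $q_k$ be the barycenter of $\sigma_k$, and let $W_k$ be the tangent cone of $\Omega$ at $q_k$. For $t=(t_0,\dots,t_{n-1})\in[0,1]^n$, set
\begin{equation}\label{eq-Theta}
\Theta(t)=q_0+\sum_{j=1}^n t_0t_1\cdots t_{j-1}\,(q_j-q_{j-1}).
\end{equation}
The images of these finitely many maps cover $\overline\Omega$. The variable $t_k$ measures the relative distance to $\sigma_k$. For $n=3$, the variables $t_0$, $t_1$ and $t_2$ are comparable to the distance to a vertex, the angle to an edge, and the angle to a face.

Next we define expansions in all of these variables at once. Write $D_k=t_k\partial_{t_k}$.

\begin{definition}\label{def-Joint}
A smooth function $U$ on $(0,1]^n$ has a \emph{joint expansion} with exponent sets $\Lambda_0,\dots,\Lambda_{n-1}\subset\mathbb C$ if, for every $b>0$, it is a finite sum of terms
\begin{equation}\label{eq-Joint}
c\cdot\prod_{k\in I}t_k^{\gamma_k}(\log t_k)^{l_k},\qquad\gamma_k\in\Lambda_k,\quad\re\gamma_k\leq b,\quad l_k\in\N.
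\end{equation}
Here $I\subset\{0,\dots,n-1\}$, and $c$ is a smooth function of the variables $t_k$ with $k\notin I$ which satisfies, for every multi-index $\alpha$,
\begin{equation*}
|D^\alpha c|\leq C_\alpha\prod_{k\notin I}t_k^{b}.
\end{equation*}
\end{definition}

When $I$ contains all indices, $c$ is a constant. The other terms are remainders in the variables outside $I$. In the terminology of \cite{Melrose}, $U$ is polyhomogeneous. We can now state the main theorem.

\begin{theorem}\label{thm-Main}
Let $\Omega\subset\R^n$ be a polyhedron, let $A$ satisfy \eqref{eq-Symbol}, and let $u$ be the solution of \eqref{eq-Main}--\eqref{eq-MainCond} with $f\in C^\infty(\R^n)$. Then, for every flag, $u\circ\Theta$ has a joint expansion with exponent sets $\Lambda(W_0),\dots,\Lambda(W_{n-1})$.
\end{theorem}

For the fractional Laplacian with $0<s<1$, the exponents are real and are determined by an eigenvalue problem on a hemisphere, and each $\log t_k$ appears at most to the first power. See Theorem \ref{thm-Frac} and Remark \ref{rem-Log}. For curved boundaries we have the following result.

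\begin{theorem}\label{thm-Curved}
Fix a polyhedron $\Omega$ and a flag. Let $\Omega'$ be a bounded open set, and let $\Phi$ be a smooth diffeomorphism from a neighborhood $O$ of $\sigma_n$ onto an open set, with $\Phi(\Omega\cap O)=\Omega'\cap\Phi(O)$. Assume that each of the sets
\begin{equation*}
\Lambda_k=\bigcup_{z\in\sigma_k}\Lambda\big(\Phi'(z)W_k\big),\qquad0\leq k\leq n-1,
\end{equation*}
has finitely many points in every half-plane $\{\re\gamma\leq b\}$. If $u$ solves \eqref{eq-Main}--\eqref{eq-MainCond} in $\Omega'$ with $f\in C^\infty(\R^n)$, then $u\circ\Phi\circ\Theta$ has a joint expansion with exponent sets $\Lambda_k+\N$.
\end{theorem}

The assumption holds for $k=0$ by Theorem \ref{thm-Cone}. It holds if $W_k=\R^n$, since $\Lambda(\R^n)=\N$ by interior regularity. It also holds if $W_k$ is a half-space and $a$ is even, by Theorem \ref{thm-Edge}. After refining the triangulation, Theorem \ref{thm-Curved} therefore applies to all Lipschitz curvilinear polygons and all even symbols. For $(-\Delta)^s$ in $\R^3$, it applies if the dihedral angle is constant along each edge, as in a half-ball or a finite circular cylinder. We do not treat exponents that vary along an edge, and we do not claim that the expansions converge.

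The proofs run as follows. In a cone, we dilate a local solution, cut it off, and put the error of the cutoff into the right-hand side. This defines a semigroup on pairs $(u,f)$. It is compact in $u$, and it contracts $f$ as fast as we wish modulo polynomials. Its essential spectrum is therefore small, and its remaining eigenvalues give Theorem \ref{thm-Cone}. The use of interior compactness to study the asymptotics of solutions goes back to Lax \cite{Lax} and to Agmon and Nirenberg \cite{AgmonNirenberg}.

Since the cone is arbitrary, Theorem \ref{thm-Cone} applies at every point of every face, and no induction on the dimension is needed. We rescale at each such point by its distance to the faces of lower dimension. Jiang \cite{Jiang} used a rescaling of this kind to obtain expansions in two normal directions for the Loewner--Nirenberg problem. In our setting it costs a power of the distance which does not depend on the order of the expansion. A known criterion for polyhomogeneity \cite{Melrose} then combines the separate expansions into a joint one.

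Section \ref{sec-Example} describes the exponents for the fractional Laplacian. Theorem \ref{thm-Cone} is proved in Section \ref{sec-Cone}, and Section \ref{sec-Tan} treats derivatives along an edge. Theorems \ref{thm-Main} and \ref{thm-Curved} are proved in Sections \ref{sec-Main} and \ref{sec-Curved}. Appendix \ref{sec-Joint} contains the criterion for joint expansions.

\section{An example: the fractional Laplacian}\label{sec-Example}

In this section, $A=(-\Delta)^s$ with $0<s<1$ and $n\geq2$. Let $W$ be a cone and put $\Sigma=W\cap\mathbb S^{n-1}$. We equip the upper hemisphere $\mathbb S^n_+\subset\R^{n+1}$ with the measure $d\nu=\omega_{n+1}^{1-2s}d\omega$. Let $\mathcal D$ be the space of functions in $H^1(\mathbb S^n_+,d\nu)$ whose trace on the equator lies in the closure of $C_c^\infty(\Sigma)$ in $H^s(\mathbb S^{n-1})$.

The embedding $\mathcal D\subset L^2(d\nu)$ is compact. Hence the form $\int|\nabla\phi|^2d\nu$ on $\mathcal D$ has eigenvalues $0\leq\mu_1\leq\mu_2\leq\cdots$ and a complete orthonormal set of real eigenfunctions $\phi_i$. Eigenvalue problems of this type are used in \cite{FallFelli}, \cite{DeLucaFelliVita} and \cite{GSS}. The polynomial $Q_i(\tau)=\tau(\tau+n-2s)-\mu_i$ has two simple zeros. One is less than $s-\frac n2$, and the other is
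\begin{equation*}
\gamma_i=s-\frac n2+\sqrt{\Big(\frac n2-s\Big)^2+\mu_i}.
\end{equation*}

\begin{theorem}\label{thm-Frac}
We have $\Lambda(W)\subset\{\gamma_1,\gamma_2,\dots\}\cup(2s+\N)$. A power solution contains $\log r$ at most to the first power, and it does so only if its degree belongs to both of these sets.
\end{theorem}

\begin{proof}
Let $V\neq0$ be a power solution, with $\gamma,j,\eta,g$ as in Definition \ref{def-Power}. The Sobolev inequality gives $\re\gamma>s-\frac n2$. Let
\begin{equation*}
w(x,y)=c_{n,s}\int_{\R^n}\frac{y^{2s}\,\eta(z)V(z)}{(|x-z|^2+y^2)^{\frac n2+s}}\,dz,\qquad y>0,
\end{equation*}
be the extension of $\eta V$. By \cite{CaffarelliSilvestre}, there is a constant $\kappa_s>0$ such that
\begin{equation}\label{eq-Weak}
\int y^{1-2s}\nabla w\cdot\nabla\Psi\,dx\,dy=\kappa_s\int g\,\Psi(x,0)\,dx
\end{equation}
for all $\Psi$ of finite energy which are supported near $0$ and have trace in $\Hs(W)$. Write $(x,y)=\varrho\omega$ with $\omega\in\mathbb S^n_+$. By approximating $\eta V$ with functions in $C_c^\infty(W)$, we see that $w(\varrho\,\cdot)\in\mathcal D$ for almost every $\varrho$. Put $w_i(\varrho)=\int w(\varrho\omega)\phi_i\,d\nu$. The choice $\Psi=\psi(\varrho)\phi_i(\omega)$ in \eqref{eq-Weak} gives, for small $\varrho$,
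\begin{equation}\label{eq-Mode}
Q_i(\varrho\partial_\varrho)w_i=-\kappa_s\varrho^{2s}\int_\Sigma g(\varrho\theta)\phi_i(\theta)\,d\theta.
\end{equation}

The extension commutes with dilations, and $(E-\gamma)^j(\eta V)$ vanishes near $0$. Therefore $(\varrho\partial_\varrho-\gamma)^jw=y^{2s}H_0$, where $H_0$ is smooth near $0\in\R^{n+1}$. Let $H_1$ be the homogeneous Taylor term of $H_0$ of degree $\gamma-2s$, with $H_1=0$ if $\gamma-2s\notin\N$. The equation
\begin{equation*}
(\varrho\partial_\varrho+2s-\gamma)^jH=H_0-H_1
\end{equation*}
has a smooth solution near $0$. To find it, solve term by term for a long Taylor polynomial of the right-hand side, and integrate the remainder along rays from the origin.

The function $\tilde w=w-y^{2s}H$ has trace $V$ near $0$, and $(\varrho\partial_\varrho-\gamma)^{j+1}\tilde w=0$. Each of its Fourier coefficients $\tilde w_i$ is thus $\varrho^\gamma$ times a polynomial in $\log\varrho$. By \eqref{eq-Mode}, $\varrho^{-2s}Q_i(\varrho\partial_\varrho)\tilde w_i$ is smooth up to $\varrho=0$. It follows that
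\begin{equation*}
Q_i(\varrho\partial_\varrho)\tilde w_i=\beta_i\varrho^\gamma,
\end{equation*}
where the constant $\beta_i$ vanishes unless $\gamma\in2s+\N$.

If $\gamma\neq\gamma_i$, then $\tilde w_i=\beta_i\varrho^\gamma/Q_i(\gamma)$. If $\gamma=\gamma_i$, then $\tilde w_i$ is the sum of $\beta_i\varrho^\gamma\log\varrho/Q_i'(\gamma)$ and a multiple of $\varrho^\gamma$. Since the $\phi_i$ are complete and $\tilde w\neq0$, both assertions follow.
\end{proof}

\section{Expansions in infinite cones}\label{sec-Cone}

We return to a general operator $A$ and recall three standard facts. First, $A$ is a pseudodifferential operator of order $2s$, up to a smoothing convolution. In particular, $[A,\eta]$ maps $H^s$ to $H^{1-s}$ for $\eta\in C_c^\infty(\R^n)$. Second, \eqref{eq-Symbol} and the Poincar\'e inequality give
\begin{equation}\label{eq-Coercive}
\re\langle Ah,h\rangle\geq c\|h\|_{H^s}^2\quad\text{for }h\in\Hs(B_3).
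\end{equation}
Third, away from the origin the convolution kernel of $A$ is smooth and homogeneous of degree $-n-2s$. Hence, for every $m$,
\begin{equation}\label{eq-Tail}
\|Ah\|_{H^m(B_1)}\leq C_m\|h\|_{L^2(\R^n)}\quad\text{if }h=0\text{ in }B_2.
\end{equation}

Fix a cone $W$ and a real function $\chi\in C_c^\infty(B_3)$ with $\chi=1$ in $B_2$. For an integer $m\geq1$, set
\begin{align*}
\mathcal H_m&=\Hs(W\cap B_3)\times H^m(B_1),\\
X_m&=\{(u,f)\in\mathcal H_m: Au=f\text{ in }W\cap B_1\}.
\end{align*}
Then $X_m$ is a closed subspace of the Hilbert space $\mathcal H_m$. For $0<\lambda\leq\frac14$, define
\begin{equation}\label{eq-T}
T_\lambda(u,f)=\Big(\chi u_\lambda,\ \lambda^{2s}f_\lambda-A\big((1-\chi)u_\lambda\big)\Big).
\end{equation}
By \eqref{eq-Tail} and the identity $A(u_\lambda)=\lambda^{2s}(Au)_\lambda$, this is a bounded operator on $X_m$. It is strongly continuous in $\lambda$.

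\begin{lemma}\label{lem-Semigroup}
We have $T_\mu T_\lambda=T_{\mu\lambda}$. Moreover, $T_\lambda$ is the sum of a compact operator and an operator of norm at most $C\lambda^{m+2s-\frac n2}$, with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
A pair $(u,f)$ is determined by $u$ and by its \emph{residual} $f-Au$, which is a distribution in $B_1$. The residual of $T_\lambda(u,f)$ is $\lambda^{2s}(f-Au)_\lambda$. Since $\chi\chi_\mu=\chi$, the first assertion follows.

We next show that the map $(u,f)\mapsto\eta u$ from $X_m$ to $H^s$ is compact for every real $\eta\in C_c^\infty(B_1)$. The function $\eta^2u$ belongs to $\Hs(W\cap B_1)$, so we can use it to test the equation. By \eqref{eq-Coercive},
\begin{align*}
c\|\eta u\|_{H^s}^2&\leq\re\langle\eta f,\eta u\rangle+\re\langle[A,\eta]u,\eta u\rangle\\
&\leq C\|(u,f)\|_{X_m}\big(\|\eta u\|_{L^2}+\|\eta u\|_{H^{s-1}}\big).
\end{align*}
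By Rellich's theorem, the right-hand side tends to zero along every weakly null sequence in $X_m$. This proves the compactness. Taking $\eta=\chi_{1/\lambda}$, we see that the first component of $T_\lambda$ is compact.

The term $A((1-\chi)u_\lambda)$ is also compact, by \eqref{eq-Tail} with $m+1$ in place of $m$. Finally, let $\Pi$ be the projection of $L^2(B_1)$ onto the polynomials of degree less than $m$. The map $f\mapsto\Pi f_\lambda$ has finite rank, and
\begin{equation*}
\|f_\lambda-\Pi f_\lambda\|_{H^m(B_1)}\leq C\|\nabla^m(f_\lambda)\|_{L^2(B_1)}\leq C\lambda^{m-\frac n2}\|f\|_{H^m(B_1)}.
\end{equation*}
This gives the required decomposition of $T_\lambda$ as an operator from $X_m$ to $\mathcal H_m$. We compose it with the orthogonal projection onto $X_m$.
\end{proof}

The following is a quantitative form of Theorem \ref{thm-Cone}.

\begin{theorem}\label{thm-ConeQuant}
Let $b>0$ and $m>b+\frac n2$. Then $\mathcal V_b(W)$ has finite dimension and is invariant under dilations. For every $(u,f)\in X_m$, there is a $v\in\mathcal V_b(W)$ such that
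\begin{equation}\label{eq-ConeQuant}
\|u-v\|_{L^2(B_\lambda)}\leq C\lambda^{b+\frac n2}\|(u,f)\|_{X_m}\quad\text{for }0<\lambda\leq\tfrac14,
\end{equation}
where $C$ depends only on $A,W,b,m$. If $\re\gamma\leq b$ and some nonzero $\mathbf u\in X_m$ satisfies $T_\lambda\mathbf u=\lambda^\gamma\mathbf u$ for all $\lambda$, then $\gamma\in\Lambda(W)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the spectral decomposition.} Put $T=T_{1/4}$. Since $T^i=T_{4^{-i}}$, Lemma \ref{lem-Semigroup} shows that the essential spectral radius of $T$ is at most $4^{-(m+2s-n/2)}$. This is less than $4^{-b}$. Outside that radius, the spectrum consists of isolated eigenvalues of finite multiplicity. We can therefore choose $b'>b$ such that $T$ has no spectrum in the annulus $4^{-b'}\leq|\tau|<4^{-b}$.

Let $X_m=Y\oplus Z$, where $Y$ and $Z$ are the spectral subspaces for $|\tau|\geq4^{-b}$ and $|\tau|<4^{-b'}$. The space $Y$ has finite dimension. Both spaces are invariant under all $T_\lambda$, because these commute with $T$. Writing $\lambda=4^{-i}\mu$ with $\frac1{16}<\mu\leq\frac14$, we obtain
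\begin{equation}\label{eq-Decay}
\|T_\lambda|_Z\|\leq C\lambda^{b'}.
\end{equation}
On $Y$, each $T_\lambda$ is invertible, being a factor of a power of $T$. So $T_\lambda|_Y$ extends to a continuous representation of the multiplicative group $(0,\infty)$. That is, $T_\lambda|_Y=\lambda^G$ for a linear map $G$ on $Y$. The eigenvalues of $G$ have real part at most $b$.

\emph{Step 2: elements of $Y$ give power solutions.} Let $\mathbf v=(v,g)\in Y$ satisfy $(G-\gamma)^j\mathbf v=0$. Then $(\lambda\partial_\lambda-\gamma)^jT_\lambda\mathbf v=0$. Taking the first component and the residual, we get
\begin{equation*}
(E-\gamma)^jv=0\ \text{ in }B_{1/2},\qquad(E+2s-\gamma)^j(g-Av)=0\ \text{ in }B_{1/4}.
\end{equation*}
By the first equation, $v$ agrees in $B_{1/2}$ with a unique power function $V$ of degree $\gamma$. Since $(E+2s)A=AE$, the second equation reads
\begin{equation*}
(E+2s-\gamma)^jg=A\big((E-\gamma)^jv\big)\quad\text{in }B_{1/4}.
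\end{equation*}
The right-hand side is smooth there, because $A$ is pseudolocal.

Let $|\alpha|=m$ and $\beta=m+2s-\gamma$, so that $\re\beta>\frac n2$. Then $(E+\beta)^j\partial^\alpha g$ is smooth in $B_{1/4}$. On smooth functions, $E+\beta$ has the right inverse $h\mapsto\int_0^1\lambda^{\beta-1}h_\lambda\,d\lambda$. Hence $\partial^\alpha g$ differs from a smooth function by a power function of degree $-\beta$. This power function is zero, since it is square integrable near $0$. Thus $g$ is smooth in $B_{1/4}$, and $V$ is a power solution.

We obtain a linear map $\iota:Y\to\mathcal V_b(W)$ with $\iota\mathbf v=V$, which carries $\lambda^G$ to the dilation by $\lambda$. Given $(u,f)\in X_m$, apply $\iota$ to its component in $Y$. By \eqref{eq-Decay}, the resulting function satisfies \eqref{eq-ConeQuant}, even with $b'$ in place of $b$.

\emph{Step 3: the map $\iota$ is bijective.} If the kernel of $\iota$ is nonzero, then it contains an eigenvector $(v,g)$ of $G$, with eigenvalue $\gamma$. Since $v=0$ near $0$ and $\chi v_\lambda=\lambda^\gamma v$, we have $v=0$. Then $g_\lambda=\lambda^{\gamma-2s}g$. As $g$ is smooth near $0$, it is a polynomial. It vanishes in $W\cap B_1$, so $g=0$. This is a contradiction, and $\iota$ is injective. The last assertion of the theorem follows, since $\mathbf u\in Y$.

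Now let $V$ be a power solution with $\re\gamma\leq b$. For small $\mu$, the function $\chi V_\mu$ is the first component of an element of $X_m$. By Step 2, there is a $v\in\iota(Y)$ with $\|V_\mu-v\|_{L^2(B_r)}=O(r^{b'+n/2})$. A finite sum of power functions whose degrees have real part at most $b$ can decay at this rate only if it is zero. So $V_\mu\in\iota(Y)$. Since $\iota(Y)$ is invariant under dilations, $V\in\iota(Y)$.
\end{proof}

If $u$ and $f$ are as in Theorem \ref{thm-Cone}, then the right-hand side of \eqref{eq-T} belongs to $X_m$ for small $\lambda$. Thus Theorem \ref{thm-Cone} follows from Theorem \ref{thm-ConeQuant}.

\section{Estimates of tangential derivatives}\label{sec-Tan}

The next lemma is proved by the usual method of difference quotients. For use in Section \ref{sec-Curved}, we allow variable coefficients.

\begin{lemma}\label{lem-Tan}
Let $P$ be a pseudodifferential operator of order $2s$ on $B_4$ which satisfies \eqref{eq-Coercive}. Let the cone $W$ be invariant under translations in the $x_j$ direction. Assume that $(u,f)\in\mathcal H_l$ and $Pu=f$ in $W\cap B_1$. Then, for every $\eta\in C_c^\infty(B_1)$, we have $\partial_j^l(\eta u)\in\Hs(W\cap B_1)$ and
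\begin{equation*}
\|\partial_j^l(\eta u)\|_{H^s}\leq C\big(\|u\|_{H^s}+\|f\|_{H^l(B_1)}\big).
\end{equation*}
The constant is uniform when $P$ ranges over a bounded family of operators with a common constant in \eqref{eq-Coercive}.
\end{lemma}

\begin{proof}
We use induction on $l$. The case $l=0$ is clear. Assume the result for all orders less than $l$ and all cutoff functions. Write $\partial=\partial_j$ and $w=\partial^{l-1}(\eta u)$. In $W\cap B_1$ we have $Pw=F$, where
\begin{equation*}
F=\partial^{l-1}(\eta f)+\partial^{l-1}[P,\eta]u+[P,\partial^{l-1}](\eta u).
\end{equation*}
Take $\tilde\eta\in C_c^\infty(B_1)$ equal to $1$ near the support of $\eta$. The operator $[P,\eta]$ has order $2s-1$, and a commutator with $\partial$ does not raise the order. Hence $\partial F$ is a sum of $\partial^l(\eta f)$, of a smoothing operator applied to $u$, and of operators of order $2s$ applied to $\partial^i(\tilde\eta u)$ with $i<l$. By the induction hypothesis, $\partial F$ is bounded in $H^{-s}(B_1)$.

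Let $\delta_h$ be the difference quotient in the $x_j$ direction. For small $h$, the function $\delta_hw$ belongs to $\Hs(W\cap B_1)$ and is supported in a fixed compact subset of $B_1$. In the part of $W$ near this subset,
\begin{equation*}
P\delta_hw=\delta_hF+[P,\delta_h]w,
\end{equation*}
and the right-hand side is bounded in $H^{-s}$ uniformly in $h$. We test with $\delta_hw$, use \eqref{eq-Coercive}, and let $h\to0$.
\end{proof}

As a consequence, the exponents at an edge come from the transversal problem. We write $x=(x',x'')\in\R^k\times\R^{n-k}$.

\begin{theorem}\label{thm-Edge}
Let $W=\R^k\times\Gamma$ with $0<k<n$, and let $\Lambda''(\Gamma)$ be the set of exponents of $\Gamma$ for the operator $A''$ with symbol $a(0,\xi'')$. Then $\Lambda(W)\subset\Lambda''(\Gamma)+\N$. If $a$ is even and $W$ is a half-space, then $\Lambda(W)\subset s+\N$.
\end{theorem}

\begin{proof}
Let $V\neq0$ be a power solution of degree $\gamma$. By Lemma \ref{lem-Tan}, $\partial_jV$ is a power solution of degree $\gamma-1$ for $j\leq k$. The degree of a nonzero power function has real part greater than $-\frac n2$. After finitely many differentiations, we therefore reach a nonzero power solution $V_0(x'')$ which is independent of $x'$. Its degree lies in $\gamma-\N$.

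Take a nonnegative cutoff function $\eta'(x')\eta''(x'')$ with small support, and put $h=\eta''V_0$. Integration in $x'$ shows that $h\in\Hs(\Gamma)$. As $\lambda\to0$, the Fourier transform shows that $A(\eta'_\lambda\otimes h)\to1\otimes A''h$ in the sense of distributions. On the other hand, $A((\eta'_\lambda-\eta')\otimes h)$ converges smoothly near $0$, by the decay of the kernel. So $A''h$ agrees with a smooth function in $\Gamma$ near $0$, and the degree of $V_0$ belongs to $\Lambda''(\Gamma)$.

For the last assertion, we may now assume that $n=1$, $W=(0,\infty)$ and $a(\xi)=a(1)|\xi|^{2s}$. Since $\mathcal V_b(W)$ is invariant under $E$, each exponent $\gamma$ is the degree of a power solution $\zeta x_+^\gamma$ with $\zeta\neq0$. As this function is locally in $H^s$, we have $\re\gamma>s-\frac12$. The Fourier transform of $A(\chi\zeta x_+^\gamma)$ is a nonzero multiple of $\varphi(\xi)=|\xi|^{2s}(i\xi)^{-\gamma-1}$, up to a function which decreases rapidly at infinity. The inverse transform is smooth up to $0$ from the right if and only if $\varphi(-1)=e^{i\pi(2s-\gamma-1)}\varphi(1)$; this is the transmission condition of \cite[Section 18.2]{Hormander}. It says that $\gamma-s$ is an integer. Hence $\gamma\in s+\N$.
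\end{proof}

\section{Proof of Theorem \ref{thm-Main}}\label{sec-Main}

Condition \eqref{eq-Symbol} and Definition \ref{def-Power} are invariant under linear changes of variables. We may therefore assume that $q_k=e_1+\dots+e_k$, with $q_0=0$. Then $x=\Theta(t)$ has the coordinates $x_j=t_0\cdots t_{j-1}$. With the convention $x_0=1$, we have
\begin{equation*}
t_k=\frac{x_{k+1}}{x_k},\qquad D_k=\sum_{j>k}x_j\partial_j.
\end{equation*}
The cone $W_k$ is invariant under translations in the directions $e_1,\dots,e_k$. Put $\pi_kx=(x_1,\dots,x_k,0,\dots,0)$. We work in the slightly enlarged sector
\begin{equation*}
S=\{x:0<x_j<\kappa x_{j-1}\text{ for }1\leq j\leq n\},\qquad\kappa^n=1+\frac1{2(n+1)}.
\end{equation*}
In $S$ we have $x_j\leq2x_i$ whenever $i\leq j$.

\begin{lemma}\label{lem-Geometry}
There is a $c_0\in(0,\frac12)$ such that $\Omega$ coincides with $W_k$ in $B(\pi_kx,4c_0x_k)$ for all $x\in S$ and $0\leq k\leq n$. Moreover, $\pi_kx\in\sigma_k$.
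\end{lemma}

\begin{proof}
We have $\pi_kx=\sum_{j<k}(x_j-x_{j+1})q_j+x_kq_k$. For $i\leq k$, consider the vertex of $\sigma_i$ which is not in $\sigma_{i-1}$. The corresponding barycentric coordinate of $\pi_kx$ equals
\begin{equation*}
\frac{x_i}{i+1}-\sum_{j=i+1}^k\frac{x_j}{j(j+1)}\geq x_i\Big(\frac1{n+1}-(\kappa^n-1)\Big)\geq\frac{x_k}{4(n+1)}=:\vartheta.
\end{equation*}
Hence $\pi_kx=(1-\vartheta)y+\vartheta q_k$ for some $y\in\sigma_k$.

Let $\mathcal O$ be the union of the relative interiors of the simplices containing $\sigma_k$. The sets $\Omega$ and $W_k$ coincide in $\mathcal O$, and $\mathcal O$ contains a ball $B(q_k,c)$. The homothety with center $y$ and ratio $\vartheta$ maps $\mathcal O$ into itself. So $B(\pi_kx,c\vartheta)\subset\mathcal O$.
\end{proof}

For $x\in S$ and $0\leq k\leq n$, write
\begin{equation*}
z=\pi_kx,\qquad\rho=c_0x_k,\qquad\tilde u(y)=u(z+\rho y).
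\end{equation*}
By Lemma \ref{lem-Geometry} and \eqref{eq-Tail}, the pair
\begin{equation}\label{eq-LocalPair}
\Big(\chi\tilde u,\ \rho^{2s}f(z+\rho\,\cdot)-A\big((1-\chi)\tilde u\big)\Big)
\end{equation}
belongs to the space $X_m$ of the cone $W_k$ for every $m$. Its norm is at most $C_m\rho^{-n/2}$. It is essential that the exponent here does not depend on $m$.

We apply the previous two sections to \eqref{eq-LocalPair} and scale back. Lemma \ref{lem-Tan} gives
\begin{equation}\label{eq-Input1}
\rho^l\|\partial_j^lu\|_{L^2(B(z,\rho/2))}\leq C_l\quad\text{for }1\leq j\leq k,\ l\in\N.
\end{equation}
Next, fix $b>0$ and let $p$ be the minimal polynomial of $E$ on $\mathcal V_b(W_k)$. Its zeros lie in $\Lambda(W_k)$. Write $E_z=(y-z)\cdot\nabla_y$. Theorem \ref{thm-ConeQuant} gives a function $v$ such that
\begin{equation}\label{eq-Input2}
p(E_z)v=0\ \text{ in }B(z,\rho),\qquad\|u-v\|_{L^2(B(z,\lambda\rho))}\leq C\lambda^b\ \text{ for }0<\lambda\leq\tfrac14.
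\end{equation}
The constants and the polynomial $p$ are independent of $x$. From now on, the equation is used only through \eqref{eq-Input1} and \eqref{eq-Input2}.

Put $U=u\circ\Theta$ and $\varepsilon_0=c_0/(8\sqrt n)$. Fix $\delta\in(0,\frac12)$ with $(1+\delta)/(1-\delta)<\kappa$.

\begin{lemma}\label{lem-Conormal}
For $t\in(0,1]^n$ and $x=\Theta(t)$, the function
\begin{equation*}
h(\zeta)=u\big(x_1(1+\zeta_1),\dots,x_n(1+\zeta_n)\big)
\end{equation*}
satisfies $|\partial^\alpha h|\leq C_\alpha x_n^{-n}$ in $[-\frac\delta2,\frac\delta2]^n$ for every $\alpha$. In particular, $|D^\alpha U|\leq C_\alpha x_n^{-n}$.
\end{lemma}

\begin{proof}
Fix $j\geq1$ and $y\in S$, and put $y_{n+1}=0$. Let $k\geq j$ be the smallest index with $y_{k+1}\leq\varepsilon_0y_k$. Then $y_k\geq\varepsilon_0^ny_j$, and
\begin{equation*}
|y-\pi_ky|\leq2\sqrt n\,y_{k+1}\leq\tfrac14c_0y_k.
\end{equation*}
So \eqref{eq-Input1}, applied at $y$, gives
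\begin{equation}\label{eq-Pure}
y_j^l\,\|\partial_j^lu\|_{L^2(B(y,c_1y_j))}\leq C_l,\qquad c_1=\tfrac14c_0\varepsilon_0^n.
\end{equation}

The box $\{y:|y_i-x_i|<\delta x_i\text{ for all }i\}$ lies in $S$. It is covered by at most $Cx_n^{-n}$ of the balls in \eqref{eq-Pure} with centers in the box. The Jacobian of $\zeta\mapsto y$ is at least $x_n^n$. Therefore
\begin{equation*}
\|\partial_j^lh\|_{L^2((-\delta,\delta)^n)}\leq C_lx_n^{-n}\quad\text{for all }j\text{ and }l.
\end{equation*}
The same bounds hold for the product of $h$ with a fixed cutoff function. By the Fourier transform, they imply such bounds for all mixed derivatives of this product. The Sobolev embedding theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem-Separate}
Let $0\leq k\leq n-1$, and let $b$ and $p$ be as in \eqref{eq-Input2}. Then, for every $\alpha$,
\begin{equation*}
|D^\alpha p(D_k)U|\leq C_\alpha t_k^{b/4}x_n^{-n}\quad\text{in }(0,1]^n.
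\end{equation*}
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eq-Pointwise}
|p(D_k)U(t)|\leq Ct_k^{b/2}x_n^{-n}.
\end{equation}
By Lemma \ref{lem-Conormal}, we may assume that $t_k\leq\varepsilon_0$. Let $x=\Theta(t)$ and $z=\pi_kx$. Introduce coordinates $\zeta\in(-\frac\delta2,\frac\delta2)^n$ by
\begin{equation*}
y_j=x_j+\min\{x_j,x_{k+1}\}\,\zeta_j.
\end{equation*}
These points $y$ lie in $B(z,\lambda\rho)$, where $\lambda=2\sqrt n\,t_k/c_0\leq\frac14$. In the new coordinates,
\begin{equation*}
E_z=\sum_{j\leq k}\zeta_j\partial_{\zeta_j}+\sum_{j>k}(1+\zeta_j)\partial_{\zeta_j},
\end{equation*}
which does not depend on $x$.

Fix a cutoff function $\psi$ in this cube with $\psi(0)=1$. Put $F=\psi\,p(E_z)u$ and $d=\deg p$. By \eqref{eq-Input2}, we have $F=\psi\,p(E_z)(u-v)$. Hence \eqref{eq-Input2} and Lemma \ref{lem-Conormal} give, with norms taken in $\zeta$,
\begin{equation*}
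\|F\|_{H^{-d}}\leq Ct_k^bx_n^{-n},\qquad\|F\|_{H^{d+2n}}\leq Cx_n^{-n}.
\end{equation*}
By interpolation, $|F(0)|\leq C\|F\|_{H^n}\leq Ct_k^{b/2}x_n^{-n}$. Along the ray from $z$ through $x$, only the variable $t_k$ changes, and $E_z=D_k$. So $F(0)=p(D_k)U(t)$, which proves \eqref{eq-Pointwise}.

Finally, use the variables $\log t_0,\dots,\log t_{n-1}$. On each unit cube in $(-\infty,0]^n$, apply the inequality $\|\cdot\|_{C^l}\leq C\|\cdot\|_{C^0}^{1/2}\|\cdot\|_{C^{2l}}^{1/2}$ to $p(D_k)U$. The lemma follows from \eqref{eq-Pointwise} and Lemma \ref{lem-Conormal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Main}]
Recall that $x_n=t_0\cdots t_{n-1}$ and that $b$ is arbitrary. By Theorem \ref{thm-Cone} and Lemmas \ref{lem-Conormal} and \ref{lem-Separate}, the function $U$ satisfies the assumptions of Lemma \ref{lem-Joint}, with $M=n$ and $\Lambda_k=\Lambda(W_k)$. That lemma gives the joint expansion.
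\end{proof}

\begin{remark}\label{rem-Log}
The factors $t_k^\gamma(\log t_k)^l$ produced by Lemma \ref{lem-Joint} are annihilated by $p(D_k)$. Since $p$ is a minimal polynomial, $l$ is at most the highest power of $\log r$ in a power solution of degree $\gamma$ in $W_k$.
\end{remark}

\section{Proof of Theorem \ref{thm-Curved}}\label{sec-Curved}

By Section \ref{sec-Main}, it suffices to prove \eqref{eq-Input1} and \eqref{eq-Input2} for $u\circ\Phi$, with a polynomial $p$ whose zeros lie in $\Lambda_k+\N$. We may decrease $c_0$. Fix $k$ and write $W=W_k$.

\subsection{The rescaled operators}
For $z\in\sigma_k$ and small $\varepsilon>0$, set
\begin{equation*}
\Phi_{z,\varepsilon}(y)=\frac{\Phi(z+\varepsilon y)-\Phi(z)}{\varepsilon},\qquad\Phi_{z,0}(y)=\Phi'(z)y,\qquad y\in B_4.
\end{equation*}
These maps are smooth in $(z,\varepsilon)$ up to $\varepsilon=0$. For $h$ with compact support in $B_4$, define
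\begin{equation*}
P_{z,\varepsilon}h=\big(A(h\circ\Phi_{z,\varepsilon}^{-1})\big)\circ\Phi_{z,\varepsilon}.
\end{equation*}
Write $\Phi_{z,\varepsilon}(x)-\Phi_{z,\varepsilon}(y)=\Psi(x,y)(x-y)$, where $\Psi(x,y)$ is the average of $\Phi'_{z,\varepsilon}$ over the segment from $y$ to $x$. This matrix is invertible for small $\varepsilon$. The usual change of the frequency variable shows that $P_{z,\varepsilon}$ has the amplitude
\begin{equation*}
a\big(\Psi(x,y)^{-\top}\xi\big)\,\frac{|\det\Phi'_{z,\varepsilon}(y)|}{|\det\Psi(x,y)|}.
\end{equation*}
Bounded frequencies contribute a smooth kernel. Hence $P_{z,\varepsilon}$ is a smooth family of pseudodifferential operators of order $2s$ on $B_4$.

The operator $P_{z,0}$ is a Fourier multiplier satisfying \eqref{eq-Symbol}, and its set of exponents in $W$ is $\Lambda(\Phi'(z)W)$. For small $\varepsilon$, the operators $P_{z,\varepsilon}$ satisfy \eqref{eq-Coercive} uniformly. The homogeneity of $A$ gives
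\begin{equation}\label{eq-Scaling}
P_{z,\mu\varepsilon}(h_\mu)=\mu^{2s}(P_{z,\varepsilon}h)_\mu
\end{equation}
for $0<\mu\leq1$ and $h$ with compact support in $B_{4\mu}$.

Now let $x\in S$, $z=\pi_kx$, $\rho=c_0x_k$ and $0<\varepsilon\leq\rho$. We define residuals with $P_{z,\varepsilon}$ in place of $A$. Let $\mathbf u(\varepsilon)$ be the pair with first component $\chi(y)\,u(\Phi(z+\varepsilon y))$ and residual $\varepsilon^{2s}(f-Au)(\Phi(z+\varepsilon y))$. This is the analogue of \eqref{eq-LocalPair}. Its residual vanishes in $W\cap B_1$, and the decay of the kernel of $A$ gives
\begin{equation}\label{eq-OrbitBound}
\|\mathbf u(\varepsilon)\|_{\mathcal H_m}\leq C_m\varepsilon^{-n/2}.
\end{equation}
Lemma \ref{lem-Tan}, applied to $P_{z,\rho}$ and $\mathbf u(\rho)$, proves \eqref{eq-Input1}.

\subsection{Reduction to a semigroup}
Fix $b>0$ and an integer $m>b+2+\frac n2$. Since $\sigma_k$ is compact, it suffices to prove \eqref{eq-Input2} for $z$ near a given point $z_0\in\sigma_k$. We can then multiply the polynomials from a finite covering.

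Let $L(z,\varepsilon)$ be the operator which sends $(h,g)\in\mathcal H_m$ to $P_{z,\varepsilon}h-g$, regarded as a functional on $\Hs(W\cap B_1)$. By the Lax--Milgram theorem, $L_0=L(z_0,0)$ has a bounded right inverse $R$ whose second component is zero. The operator
\begin{equation*}
J(z,\varepsilon)=1+R\big(L(z,\varepsilon)-L_0\big)
\end{equation*}
is invertible on $\mathcal H_m$ when $|z-z_0|$ and $\varepsilon$ are less than a constant, which does not depend on $z_0$ or $m$. Since $L_0J=L$, it maps $\ker L(z,\varepsilon)$ onto $X=\ker L_0$.

For $0<\mu\leq\frac14$, set
\begin{equation*}
T_\mu(z,\varepsilon)(h,g)=\Big(\chi h_\mu,\ \mu^{2s}\big[g-P_{z,\varepsilon}\big((1-\chi_{1/\mu})h\big)\big]_\mu\Big).
\end{equation*}
By \eqref{eq-Scaling}, this operator acts on residuals as in Lemma \ref{lem-Semigroup}. So it maps $\ker L(z,\varepsilon)$ to $\ker L(z,\mu\varepsilon)$, and it maps $\mathbf u(\varepsilon)$ to $\mathbf u(\mu\varepsilon)$. For $\varepsilon=0$, it is the semigroup \eqref{eq-T} of $P_{z,0}$.

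We now omit $z$ from the notation and put
\begin{equation*}
M_\mu(\varepsilon)=J(\mu\varepsilon)T_\mu(\varepsilon)J(\varepsilon)^{-1}:X\to X.
\end{equation*}
These operators are smooth in $(z,\varepsilon)$ in the operator norm, uniformly for $\mu$ in compact sets. Comparing first components and residuals, we find
\begin{equation}\label{eq-Cocycle}
M_{\mu\nu}(\varepsilon)=M_\mu(\nu\varepsilon)M_\nu(\varepsilon).
\end{equation}
Let $\sum_jM_{\mu,j}\varepsilon^j$ be the Taylor series of $M_\mu$ at $\varepsilon=0$. For $\mathbf w=(w_0,\dots,w_{m-1})\in X^m$, define
\begin{equation*}
(\mathbf T_\mu\mathbf w)_i=\mu^i\sum_{j<m-i}M_{\mu,j}\,w_{i+j}.
\end{equation*}
The operators $\mathbf T_\mu$ are strongly continuous in $\mu$, and \eqref{eq-Cocycle} gives $\mathbf T_\mu\mathbf T_\nu=\mathbf T_{\mu\nu}$.

For $0<\lambda\leq1$, put $\varepsilon=\lambda\rho$ and
\begin{equation*}
\mathbf w(\lambda)=\rho^{n/2}\big(\varepsilon^iJ(\varepsilon)\mathbf u(\varepsilon)\big)_{0\leq i<m}.
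\end{equation*}
By \eqref{eq-OrbitBound}, $\mathbf w(\lambda)$ is uniformly bounded for $\frac14\leq\lambda\leq1$. Taylor's formula and the inequality $\rho^{n/2}\varepsilon^{m-n/2}\leq\lambda^{b+2}$ give
\begin{equation}\label{eq-Pseudo}
\|\mathbf w(\mu\lambda)-\mathbf T_\mu\mathbf w(\lambda)\|\leq C\lambda^{b+2}\quad\text{for }\tfrac1{16}\leq\mu\leq\tfrac14.
\end{equation}

\subsection{The expansion}
The operator $\mathbf T=\mathbf T_{1/4}$ is triangular, with diagonal entries $4^{-i}M_{1/4,0}$. By Lemma \ref{lem-Semigroup}, its essential spectral radius is less than $4^{-b-2}$. Choose $b'\in(b,b+1)$ such that, for $z=z_0$, the circle $|\tau|=4^{-b'}$ does not meet the spectrum. The resolvent on this circle is then uniformly bounded for $z$ near $z_0$. We obtain a splitting $X^m=Y\oplus Z$ which is invariant under all $\mathbf T_\mu$. The dimension $d$ of $Y$ is finite and independent of $z$, and, uniformly in $z$,
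\begin{equation}\label{eq-Dichotomy}
\|\mathbf T^j|_Z\|\leq C4^{-jb'},\qquad\|(\mathbf T|_Y)^{-j}\|\leq C4^{jb'}\quad\text{for }j\in\N.
\end{equation}

As before, $\mathbf T_\mu|_Y=\mu^G$, where the eigenvalues $\gamma$ of $G$ satisfy $\re\gamma<b'$. The last nonzero component $w_i$ of an eigenvector satisfies $M_{\mu,0}w_i=\mu^{\gamma-i}w_i$. So $\gamma\in\Lambda_k+\N$, by the last assertion of Theorem \ref{thm-ConeQuant}. Let $p(\tau)$ be the product of the factors $(\tau-\gamma)^d$ over the finitely many $\gamma\in\Lambda_k+\N$ with $\re\gamma<b'$. This polynomial is independent of $z$, and $p(G)=0$.

By \eqref{eq-Pseudo}, \eqref{eq-Dichotomy} and summation of a geometric series, the component of $\mathbf w(\lambda)$ in $Z$ is $O(\lambda^{b'})$. Let $\mathbf y(\lambda)$ be the component in $Y$. If $\lambda$ is multiplied by a factor in $[\frac1{16},\frac14]$, then $\lambda^{-G}\mathbf y(\lambda)$ changes by $O(\lambda)$. Hence it has a limit $\mathbf y_0$ as $\lambda\to0$, and
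\begin{equation*}
\lambda^G\mathbf y_0-\mathbf y(\lambda)=\sum_{j=0}^\infty(\mathbf T|_Y)^{-j-1}\big(\mathbf y(4^{-j-1}\lambda)-\mathbf T\mathbf y(4^{-j}\lambda)\big)=O(\lambda^{b+2}).
\end{equation*}
Thus $\mathbf w(\lambda)=\lambda^G\mathbf y_0+O(\lambda^{b'})$, uniformly in $z$ and $\rho$.

By Taylor's formula for $J(\varepsilon)^{-1}$, the pair $\rho^{n/2}\mathbf u(\lambda\rho)$ equals a bounded linear function of $\mathbf w(\lambda)$, independent of $\lambda$, up to $O(\lambda^{b+2})$. Put $\tilde u(y)=u(\Phi(z+\rho y))$. Taking first components, we obtain
\begin{equation*}
\|\rho^{n/2}\tilde u_\lambda-F(\lambda)\|_{L^2(B_1)}\leq C\lambda^{b'},
\end{equation*}
where $F$ takes values in $L^2(B_1)$ and $p(\lambda\partial_\lambda)F=0$.

For fixed $\mu\leq1$, the difference $F(\mu\lambda)-F(\lambda)_\mu$ is annihilated by $p(\lambda\partial_\lambda)$ and is $O(\lambda^{b'})$. It is therefore zero, and so $F(\mu)=F(1)_\mu$. Consequently, $\tilde v=\rho^{-n/2}F(1)$ satisfies
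\begin{equation*}
p(E)\tilde v=0\ \text{ in }B_1,\qquad\|\tilde u-\tilde v\|_{L^2(B_\lambda)}\leq C\rho^{-n/2}\lambda^{b'+\frac n2}.
\end{equation*}
Scaling back gives \eqref{eq-Input2}. This completes the proof of Theorem \ref{thm-Curved}.\qed

\appendix

\section{A criterion for joint expansions}\label{sec-Joint}

The following lemma is a form of a known characterization of polyhomogeneous functions; see \cite{Melrose} and \cite{Mazzeo}. We include a proof.

\begin{lemma}\label{lem-Joint}
Let $\Lambda_0,\dots,\Lambda_{n-1}\subset\mathbb C$ have finitely many points in every half-plane $\{\re\gamma\leq b\}$. Let $U$ be smooth on $(0,1]^n$, and let $M\geq0$. Assume that, for every $k$ and every $B>0$, there is a nonzero polynomial $p_k$ with zeros in $\Lambda_k$ such that, for all $\alpha$,
\begin{equation*}
|D^\alpha U|+t_k^{-B}|D^\alpha p_k(D_k)U|\leq C_\alpha(t_0\cdots t_{n-1})^{-M}.
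\end{equation*}
Then $U$ has a joint expansion with exponent sets $\Lambda_0,\dots,\Lambda_{n-1}$.
\end{lemma}

\begin{proof}
Fix $b>0$. After increasing $b$ slightly, without passing another exponent, we may assume that no exponent has real part $b$. Choose the polynomials $p_k$ for $B=n(b+M)$.

Let $K_0$ and $K_1$ be disjoint sets of indices. We say that a smooth function $F$ of the variables $t_k$, $k\in K_0\cup K_1$, has \emph{type} $(K_0,K_1)$ if, for all $K\subset K_1$ and all $\alpha$,
\begin{equation*}
\Big|D^\alpha\prod_{k\in K}p_k(D_k)F\Big|\leq C_\alpha\prod_{k\in K_0\cup K}t_k^{b}\prod_{k\in K_1\setminus K}t_k^{-M}.
\end{equation*}
For nonempty $K$, we have $\min_{k\in K}t_k^B\leq\prod_{k\in K}t_k^{b+M}$. Hence $U$ has type $(\emptyset,\{0,\dots,n-1\})$.

Let $F$ have type $(K_0,K_1)$ and let $i\in K_1$. For a zero $\gamma$ of $p_i$, a right inverse of $D_i-\gamma$ is given by
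\begin{equation*}
h\mapsto t_i^\gamma\int_0^{t_i}\tau^{-\gamma-1}h\,d\tau\ \text{ if }\re\gamma<b,\qquad
h\mapsto-t_i^\gamma\int_{t_i}^1\tau^{-\gamma-1}h\,d\tau\ \text{ if }\re\gamma>b.
\end{equation*}
It preserves the bound $O(t_i^b)$ for a function and all of its $D_i$ derivatives, and it commutes with derivatives in the other variables. By composition we obtain a right inverse $R_i$ of $p_i(D_i)$. Then $F'=R_ip_i(D_i)F$ has type $(K_0\cup\{i\},K_1\setminus\{i\})$.

Since $p_i(D_i)(F-F')=0$, we have a finite sum
\begin{equation*}
F=F'+\sum_{\gamma,l}c_{\gamma,l}\,t_i^\gamma(\log t_i)^l,
\end{equation*}
where $\gamma$ runs over the zeros of $p_i$. Each $c_{\gamma,l}$ is a fixed linear combination of the derivatives $D_i^r(F-F')$ at $t_i=1$. It therefore has type $(K_0,K_1\setminus\{i\})$. The terms with $\re\gamma>b$ have the same type as $F'$, and we include them in $F'$.

We apply this step to $U$, and then to all of the resulting functions $F'$ and $c_{\gamma,l}$, one variable at a time. After $n$ steps the set $K_1$ is empty, and $U$ is a finite sum of terms of the form \eqref{eq-Joint}.
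\end{proof}

\end{document}
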